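# Uniqueness in biperiodic electromagnetic scattering: a short proof by stretching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechleiter and Nguyen proved that electromagnetic scattering by a lossless biperiodic layer on a perfectly conducting plate is uniquely solvable at every wave number, under monotonicity and smallness conditions on the permittivity. Their proof uses a Rellich identity, elliptic regularity, mollification and the unique continuation principle. We give a short proof that stays in $H^1$ and replaces these tools by one comparison: we stretch a solution vertically and bound its energy from above and below. The proof covers Rayleigh–Wood frequencies and works under weaker hypotheses.

## 1. Introduction

### The problem

Write $x=(x_T,x_3)$ with $x_T\in\mathbb R^2$; a subscript $T$ always denotes the first two components. Fix $h>0$, $k>0$ and $\alpha\in\mathbb R^2$, and put
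$$Q=(0,2\pi)^2,\qquad \Omega=Q\times(0,h),\qquad \Gamma_t=Q\times\{t\}.$$
Throughout, the inverse relative permittivity $a=\varepsilon_{\rm r}^{-1}$ is a real Lipschitz function on $\{x_3\ge0\}$. It is $2\pi$-periodic in $x_1,x_2$ and equals $1$ for $x_3\ge h$.

All fields $F$ are quasiperiodic, meaning that $e^{-i\alpha\cdot x_T}F$ is $2\pi$-periodic in $x_1,x_2$. In [LN] this phase is factored out and $\nabla$ is replaced by $\nabla+i\alpha$; the two conventions are equivalent. We write
$$F(x)=\frac1{2\pi}\sum_{n\in\mathbb Z^2}\hat F_n(x_3)\,e^{i(n+\alpha)\cdot x_T},\qquad \beta_n=\sqrt{k^2-|n+\alpha|^2}\in[0,\infty)\cup i(0,\infty).$$
Let $\Lambda$ be the operator on $\Gamma_h$ that multiplies the $n$-th coefficient by $i\beta_n$, and let $R=(\partial_1,\partial_2,\Lambda)$.

Let $X$ be the space of quasiperiodic fields $F\in H^1(\Omega)^3$ with $F_3=0$ on $\Gamma_0$. For a constant $\rho$ with $\operatorname{Im}\rho<0$, define the bounded form
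$$
\begin{aligned}
\mathcal B(U,F)={}&\int_\Omega\big(a\operatorname{curl}U\cdot\operatorname{curl}\bar F+\rho\operatorname{div}U\operatorname{div}\bar F-k^2U\cdot\bar F\big)\\
&+\int_{\Gamma_h}\big((e_3\times(R\times U))\cdot\bar F-(R\cdot U)\bar F_3\big)
\end{aligned}
$$
on $X$. The boundary integral is the pairing of $H^{-1/2}$ with $H^{1/2}$. The scattering problem of [LN] is to find the magnetic field $H\in X$ such that
$$\mathcal B(H,F)=\int_\Omega(1-a)\,G\cdot\operatorname{curl}\bar F\qquad\text{for all }F\in X. \tag{1}$$

### Previous results

For general lossless biperiodic media, uniqueness is known outside a discrete set of wave numbers [D, S]. Non-trapping conditions that give uniqueness at every wave number were found by Bonnet-Bendhia and Starling [BS] for scalar gratings. Haddar and Lechleiter [HL], building on [CM], obtained such conditions for Maxwell's equations in rough layers. The theorem we reprove is the following.

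**Theorem A** (Lechleiter–Nguyen [LN, Theorem 6.1]). *Suppose that*

* (a) *$\partial_3a\le0$ in $\Omega$;*
* (b) *$\partial_3a<0$ in some nonempty open ball in $\Omega$;*
* (c) *$\frac\delta2\|\nabla_Ta\|_\infty^2+\frac{\sqrt2}{h}\|\partial_3a\|_\infty<\frac2{h^2}$ for some $\delta>\frac12$.*

*Then (1) is uniquely solvable for every $k>0$ and every quasiperiodic $G\in H^1(\Omega)^3$.*

The proof in [LN] is the only one I know. Later work treats different situations, such as bounded inhomogeneities by Morawetz identities [CMS], or biperiodic layers that do support guided waves [HKZ].

### What is new

The main contribution is a shorter and more elementary proof. With no extra work it gives a stronger statement. Define $\tau,\sigma\ge0$ by
$$\tau^2=\operatorname*{ess\,sup}_{x_T}\int_0^h x_3|\nabla_Ta|^2\,dx_3,\qquad \sigma^2=\operatorname*{ess\,sup}_{x_T}\int_0^h x_3|\partial_3a|^2\,dx_3 .$$

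**Theorem B.** *Suppose that*
$$\partial_3a\le0,\qquad a\not\equiv1,\qquad \tfrac14\tau^2+\sigma<1. \tag{2}$$
*Then for every $k>0$, every $\alpha\in\mathbb R^2$ and every bounded antilinear functional $\ell$ on $X$, there is exactly one $H\in X$ with $\mathcal B(H,\cdot)=\ell$.*

Theorem B contains Theorem A. Indeed, (b) gives $a\not\equiv1$, and (c) gives
$$\tfrac14\tau^2+\sigma\le\frac{h^2}2\Big(\frac14\|\nabla_Ta\|_\infty^2+\frac{\sqrt2}h\|\partial_3a\|_\infty\Big)<1 .$$

The idea is as follows. A solution of the homogeneous problem has zero energy. Replacing $x_3$ by $(1-s)x_3$ can lower this energy by at most $O(s^2)$. Under (2), however, it lowers the energy by a positive multiple of $s$, unless the solution is independent of $x_3$.

The proof uses only basic facts about $H^1$ (density, traces, compact embedding in $L^2$), Fourier series, the Lax–Milgram lemma and the Fredholm alternative. No result of [LN] is assumed.

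## 2. Proof of Theorem B

Put $b=a-1$. Then $b$ is nonincreasing in $x_3$ and vanishes for $x_3\ge h$, so $b\ge0$. The symbol $\|\cdot\|$ denotes an $L^2$ norm.

### Step 1. Reduction to uniqueness

For smooth $U,F\in X$, the periodic field $J=\bar F\operatorname{div}U-(\bar F\cdot\nabla)U$ satisfies
$$\operatorname{curl}U\cdot\operatorname{curl}\bar F+\operatorname{div}U\operatorname{div}\bar F=\nabla U:\nabla\bar F+\operatorname{div}J .$$
Its third component $J_3=\bar F_3\operatorname{div}_TU_T-\bar F_T\cdot\nabla_TU_3$ vanishes on $\Gamma_0$. Since $e_3\times(R\times U)=RU_3-\Lambda U$, the boundary integrand in $\mathcal B$ equals $-J_3-\Lambda U\cdot\bar F$. The terms containing $J$ therefore cancel by the divergence theorem. By density, for all $U,F\in X$,
$$
\begin{aligned}
\mathcal B(U,F)={}&\int_\Omega\big(\nabla U:\nabla\bar F-k^2U\cdot\bar F+b\operatorname{curl}U\cdot\operatorname{curl}\bar F\big)\\
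&+(\rho-1)\int_\Omega\operatorname{div}U\operatorname{div}\bar F-\sum_n i\beta_n\hat U_n(h)\cdot\overline{\hat F_n(h)} .
\end{aligned}\tag{3}
$$
In particular,
$$-\operatorname{Im}\mathcal B(F,F)=|\operatorname{Im}\rho|\,\|\operatorname{div}F\|^2+\sum_n\operatorname{Re}\beta_n\,|\hat F_n(h)|^2. \tag{4}$$
Let $c=|\rho-1|/|\operatorname{Im}\rho|$. Since $b\ge0$ and $\operatorname{Im}\beta_n\ge0$, (3) and (4) give
$$\operatorname{Re}\big[(1+ic)\mathcal B(F,F)\big]\ge\|\nabla F\|^2-k^2\|F\|^2 .$$
Thus $(1+ic)\mathcal B$ is a compact perturbation of a coercive form. By the Fredholm alternative it suffices to prove uniqueness.

From now on let $H\in X$ satisfy $\mathcal B(H,\cdot)=0$. By (4),
$$\operatorname{div}H=0\ \text{ in }\Omega,\qquad \hat H_n(h)=0\ \text{ whenever }\beta_n>0. \tag{5}$$

### Step 2. The energy

Let $Y$ be the space of quasiperiodic fields $F$ on $Q\times(0,\infty)$ that are $H^1$ on each $Q\times(0,L)$, have $F_3=0$ on $\Gamma_0$, and satisfy
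$$\sum_n\int_0^\infty\big(|\hat F_n'|^2+|\beta_n\hat F_n|^2\big)\,dt<\infty. \tag{6}$$
On $Y$ define
$$\mathcal E(U,F)=\sum_n\int_0^\infty\big(\hat U_n'\cdot\overline{\hat F_n'}-\beta_n^2\,\hat U_n\cdot\overline{\hat F_n}\big)\,dt+\int_\Omega b\operatorname{curl}U\cdot\operatorname{curl}\bar F .$$
This form is Hermitian, because each $\beta_n^2$ is real. We call $\mathcal E(F)=\mathcal E(F,F)$ the energy of $F$.

Extend $H$ by its Rayleigh series:
$$\hat H_n(t)=\hat H_n(h)\,e^{i\beta_n(t-h)}\qquad(t>h).$$
By (5), the range $t>h$ contributes $\sum_n\operatorname{Im}\beta_n|\hat H_n(h)|^2$ to (6). This is finite because the trace of $H$ lies in $H^{1/2}$. Hence $H\in Y$.

For every $F\in Y$ and every $n$,
$$\int_h^\infty\big(\hat H_n'\cdot\overline{\hat F_n'}-\beta_n^2\hat H_n\cdot\overline{\hat F_n}\big)\,dt=\int_h^\infty i\beta_n\big(\hat H_n\cdot\overline{\hat F_n}\big)'\,dt=-i\beta_n\hat H_n(h)\cdot\overline{\hat F_n(h)} .$$
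Indeed, if $\beta_n\ne0$, both coefficients lie in $H^1(0,\infty)$ and so vanish at infinity. If $\beta_n=0$, all three expressions are zero. Comparing with (3), and using Parseval's identity and $\operatorname{div}H=0$, we obtain
$$\mathcal E(H,F)=\mathcal B(H,F|_\Omega)=0\qquad\text{for all }F\in Y. \tag{7}$$
In particular $\mathcal E(H)=0$.

### Step 3. Stretching

Put $C=\operatorname{curl}H$ and $D=\partial_3H$. Norms of $D$ are taken over $Q\times(0,\infty)$, and are finite by (6). For $0<s\le\frac12$ let
$$\lambda=1-s,\qquad H^s(x)=H(x_T,\lambda x_3).$$
Then $H^s\in Y$.

*Lower bound.* By (7), $\mathcal E(H^s)=\mathcal E(H^s-H)$. The only negative terms in the energy come from the modes with $0<\beta_n\le k$. For such a mode, $u=\hat H_n$ vanishes on $[h,\infty)$ by (5). Since $u(t)-u(\lambda t)=\int_\lambda^1t\,u'(\mu t)\,d\mu$, Minkowski's inequality in $L^2(0,\infty)$ gives
$$\|u-u(\lambda\,\cdot)\|\le\int_\lambda^1\mu^{-3/2}\,h\|u'\|\,d\mu\le3hs\|u'\| .$$
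Summing the squares over these modes, we get
$$\mathcal E(H^s)\ge-9k^2h^2\|D\|^2s^2. \tag{8}$$

*Upper bound.* With $y=(x_T,\lambda x_3)$, the chain rule and the monotonicity of $b$ give
$$\partial_3H^s(x)=\lambda D(y),\qquad \operatorname{curl}H^s(x)=(C-s\,e_3\times D)(y),\qquad b(x)\le b(y).$$
Changing variables from $x$ to $y$, we get
$$\lambda\,\mathcal E(H^s)\le(1-s)^2\|D\|^2-\sum_n\int_0^\infty\beta_n^2|\hat H_n|^2\,dt+\int_\Omega b\,|C-s\,e_3\times D|^2 .$$
The right side is a polynomial in $s$ with constant term $\mathcal E(H)=0$. By (8), its linear coefficient cannot be negative. That is,
$$\|D\|^2+\operatorname{Re}\int_\Omega b\,(C\times e_3)\cdot\bar D\le0. \tag{9}$$

### Step 4. The field is independent of $x_3$

If $w$ is smooth, quasiperiodic and zero near $\Gamma_0\cup\Gamma_h$, two integrations by parts give
$$\int_\Omega\nabla w\cdot\bar D=\int_\Omega\partial_3w\,\operatorname{div}\bar H=0 .$$
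By density this holds for $w=bH_3$, which lies in $H^1(\Omega)$ and has zero trace on $\Gamma_0\cup\Gamma_h$. Since $C\times e_3=D-\nabla H_3$, it follows that
$$\int_\Omega b\,(C\times e_3)\cdot\bar D=\int_\Omega b|D|^2+\int_\Omega H_3\nabla b\cdot\bar D. \tag{10}$$

As $H_3=0$ on $\Gamma_0$, the Cauchy–Schwarz inequality gives $|H_3(x)|^2\le x_3\int_0^h|D_3(x_T,t)|^2dt$ almost everywhere in $\Omega$. Hence
$$\|H_3\nabla_Tb\|\le\tau\|D_3\|,\qquad \|H_3\,\partial_3b\|\le\sigma\|D_3\| .$$
Insert (10) into (9) and discard $\int_\Omega b|D|^2\ge0$. This gives
$$\|D_T\|^2+\|D_3\|^2\le\tau\|D_3\|\|D_T\|+\sigma\|D_3\|^2\le\|D_T\|^2+\big(\tfrac14\tau^2+\sigma\big)\|D_3\|^2 .$$
By (2), $D_3=0$. The first inequality then gives $D_T=0$.

### Step 5. The field vanishes

Each $\hat H_n$ is now constant on $(0,\infty)$. Since $\hat H_n'=i\beta_n\hat H_n$ for $t>h$, we have $\hat H_n=0$ unless $\beta_n=0$. Thus $H$ is a finite sum of plane waves with $|n+\alpha|=k$.

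The equality $\mathcal E(H)=0$ now reads $\int_\Omega b|C|^2=0$. So $C$ vanishes on the open set $\{b>0\}$, which is nonempty because $a\not\equiv1$. Being a finite sum of exponentials, $C$ vanishes everywhere. Therefore, in $\Omega$,
$$k^2H=-\Delta H=\operatorname{curl}C-\nabla\operatorname{div}H=0 .$$
This proves Theorem B, and with it Theorem A. $\qquad\blacksquare$

## 3. Remarks

**Comparison with the original proof.** The numbering below is that of the arXiv version of [LN].

| In [LN] | Here |
|---|---|
| Gårding inequality, using a Fourier estimate from [S] (Theorem 3.1) | Read off from (3) |
| Strong form of the equations and boundary conditions, using further results of [S] (Lemma 3.3) | Not needed |
| Two integral identities for $H^2$ fields (Lemmas 4.1, 4.2) | A change of variables, and (10) |
| Elliptic regularity, Sobolev extension and mollification (Lemma 4.3) | Not needed, since $H^s\in Y$ |
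| Rellich identity and evaluation of its boundary terms (Lemma 5.1) | Inequality (9), which has no boundary terms |
| Absorption by Poincaré's inequality (Lemma 5.4) | Kept, in Step 4 |
| Elliptic regularity and the unique continuation principle (Section 6) | A finite exponential sum that vanishes on an open set is zero |

**Origin of the ideas.** Scaling proofs of the quantum virial theorem go back to Fock [F] and Weidmann [W]; see [CK] for their relation to multiplier methods. Our stretching is generated by the multiplier $x_3\partial_3$ of [HL, LN], and (9) is the part of the Rellich identity that uniqueness requires. The simplification comes from (8), which justifies this inequality without differentiating $H$ twice. The curl–div identity in Step 1 and the use of the imaginary part are standard. Step 4 is a condensed and weighted form of the corresponding argument in [LN].

**The condition $a\not\equiv1$ is necessary.** If $a\equiv1$ and $\xi=(n+\alpha,0)$ has length $k$, then (3) shows that $H=(e_3\times\xi)e^{i\xi\cdot x}$ solves the homogeneous problem.

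**Theorem B allows arbitrarily large contrast.** Condition (c) forces $\max a\le1+h\|\partial_3a\|_\infty<1+\sqrt2$. Condition (2) imposes no such bound. Take any Lipschitz biperiodic function $\chi\ge0$ with $\chi\not\equiv0$, and set
$$a(x)=1+\chi(x_T)\min\Big\{1,\ \frac1N\log_+\frac{h}{2x_3}\Big\}.$$
Then $\max a=1+\max\chi$, while $\sigma^2=\|\chi\|_\infty^2/N$ and $\tau=O(1/N)$. So (2) holds for large $N$.
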